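# A short proof of the Conca–Juhnke-Kubitzke–Welker theorem on syzygies of subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca, Juhnke-Kubitzke and Welker described the asymptotic shape of the Betti table of a Stanley–Reisner ring under iterated barycentric subdivision and under edgewise subdivision. We prove their theorem in full from Hochster's formula, two short lemmas and a vertex count. The main point is that both subdivisions contain a small induced sphere of each relevant dimension, passing through a vertex of small degree. The proof also gives better constants.

## 1. Introduction

Fix a field $K$. For a finite simplicial complex $\Gamma$, let $K[\Gamma]$ be its Stanley–Reisner ring, viewed as a module over the polynomial ring with one variable for each vertex. Write $\beta_{i,i+j}(\Gamma)$ for its graded Betti numbers. For fixed $j$ they form *row $j$* of the Betti table. Let $f_k(\Gamma)$ be the number of $k$-dimensional faces. Homology has coefficients in $K$.

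Throughout, $\Delta$ is an arbitrary complex of dimension $d-1\ge 1$, and $\Delta(r)$ is one of the following:

- the $r$-th iterated barycentric subdivision $\operatorname{sd}^r\Delta$, in which case we put $r_0=2$;
- the $r$-th edgewise subdivision $\Delta^{\langle r\rangle}$, in which case we put $r_0=d+1$.

Let $n_r=f_0(\Delta(r))$ and $p_r=\operatorname{pdim}K[\Delta(r)]$.

**Theorem.**

**(a)** *Let $1\le j\le d-1$. For $r\ge r_0$,*
$$\beta_{i,i+j}(\Delta(r))\neq0\qquad\text{whenever}\qquad 2^{j+1}-j-2\le i\le n_r-2^d+1 .$$
*Hence fewer than $2^d+2^{j+1}$ of the numbers $\beta_{i,i+j}(\Delta(r))$ with $0\le i\le p_r$ vanish, and*
$$\lim_{r\to\infty}\frac{\#\{i:\beta_{i,i+j}(\Delta(r))\ne0\}}{p_r}=1 .$$

**(b)** *For $r\ge r_0$, the regularity of $K[\Delta(r)]$ is $d-1$ if $\widetilde H_{d-1}(\Delta)=0$, and $d$ otherwise.*

**(c)** *Suppose $\widetilde H_{d-1}(\Delta)\ne0$. Let $\mu$ be the least number of simplices in the support of a nonzero $(d-1)$-cycle of $\Delta$. Then*
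$$\lim_{r\to\infty}\frac{\#\{i:\beta_{i,i+d}(\Delta(r))\ne0\}}{p_r}=1-\frac{\mu}{f_{d-1}(\Delta)}\in\mathbb Q\cap[0,1).$$

### Previous work

Apart from the constants, this is the main theorem of Conca, Juhnke-Kubitzke and Welker [CJW, Theorem 1.1], with the value of the limit from their Propositions 3.19 and 4.14. It is a combinatorial analogue of the nonvanishing theorem of Ein and Lazarsfeld [EL].

The proof in [CJW] has four stages.

1. It determines most of the vanishing pattern for the barycentric subdivision of a simplex. This uses several families of subcomplexes, Mayer–Vietoris sequences, closure operators on posets, Gorenstein duality and an appendix of inequalities.
2. It treats the edgewise subdivision of a simplex by analysing links and constructing deformation retractions.
3. It isolates a subdivided simplex inside $\Delta(r)$ by a buffer zone.
4. It obtains (c) using limit theorems for $f$-vectors and the invariance of depth under subdivision.

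I know of no other proof of the full theorem. As noted in [CJW], for edgewise subdivisions of Cohen–Macaulay complexes the limit in (a) also follows from [EEL] and [BR]. That route does not give a bounded number of zeros.

### What is new

The contribution is the proof in Sections 3 and 4. Two short lemmas replace stages 1–3, and a crude vertex count replaces the results quoted in stage 4. No result of [CJW] is used.

The mechanism of Lemma 1 is known: a cycle cannot bound if one of its simplices is a maximal face. It appears inside a single simplex in [CJW, Lemma 3.8]. Erman and Yang [EY, proof of Theorem 1.3] use it for random flag complexes, adding to an induced octahedron the non-neighbours of one of its vertices. The monomial method of [EEL] is similar in spirit.

The new step is Lemma 2, which lets us apply this mechanism directly to all of $\Delta(r)$. One sphere then accounts for a whole row, up to boundedly many entries, and the Betti table of a subdivided simplex is never needed. The description of top-dimensional cycles in Section 4 is the same as in [CJW].

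The thresholds for (a) improve from $r\ge3$ and $r\ge 2d$ to $r\ge2$ and $r\ge d+1$. Some threshold is necessary: $\Delta^{\langle1\rangle}=\Delta$, and rows $1,\dots,d-1$ vanish for the $(d-1)$-skeleton of a large simplex.

Section 5 is not needed for the Theorem. It shows that the same method recovers or enlarges the explicit nonvanishing intervals of [CJW] in rows $1,\dots,d-1$, including those for simplices.

## 2. Definitions and standard facts

Write $[k]=\{1,\dots,k\}$ and $[0]=\emptyset$. For a set $W$ of vertices, $\Gamma_W$ denotes the induced subcomplex. The *degree* of a vertex is its number of neighbours.

The vertices of $\operatorname{sd}\Gamma$ are the nonempty faces of $\Gamma$, and its faces are the chains under inclusion.

Let $\Delta$ have vertex set $[N]$. The vertices of $\Delta^{\langle r\rangle}$ are the vectors $a\in\mathbb Z_{\ge0}^N$ with sum $r$ whose support is a face of $\Delta$. A set of these vectors is a face when both of the following hold:

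- the union of their supports is a face of $\Delta$;
- for any two of them, $a$ and $a'$, the partial sums of $a-a'$ all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.

Placing $a$ at the point with barycentric coordinates $a/r$ realizes $\Delta^{\langle r\rangle}$ as a subdivision of $\Delta$ [EG, BR].

We use two textbook results. The first is **Hochster's formula** [BH, Theorem 5.5.1]:
$$\beta_{i,i+j}(\Gamma)=\sum_{|W|=i+j}\dim_K\widetilde H_{j-1}(\Gamma_W).$$
In particular $p_r\le n_r$.

The second is **invariance of homology under subdivision** [M, §17]. The chain map that sends each oriented simplex to the sum of its coherently oriented pieces induces an isomorphism in homology.

Finally, let $B_k$ be the complex of chains of proper nonempty subsets of $[k]$. It is the barycentric subdivision of the boundary of a $(k-1)$-simplex, so it is a $(k-2)$-sphere with $2^k-2$ vertices.

## 3. Rows $1,\dots,d-1$

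**Lemma 1.** *Let $\Gamma$ have $n$ vertices. Suppose that $\Gamma_A$ is a $(j-1)$-sphere, where $j\ge1$, and let $v\in A$. Then*
$$\beta_{i,i+j}(\Gamma)\ne0\qquad\text{for}\qquad |A|-j\le i\le n-1-\deg_\Gamma v .$$

*Proof.* Choose a $j$-element face $F$ of $\Gamma_A$ containing $v$, and put
$$L(F)=\{w\notin F: F\cup\{w\}\in\Gamma\}.$$
This set is disjoint from $A$, because $\dim\Gamma_A=j-1$.

Let $W$ be any set of vertices that contains $A$ and avoids $L(F)$. Then $F$ is a maximal face of $\Gamma_W$, so it occurs in no boundary. It does occur in the fundamental cycle of the sphere $\Gamma_A$. Hence $\widetilde H_{j-1}(\Gamma_W)\ne0$, and Hochster's formula gives
$$\beta_{i,i+j}(\Gamma)\ne0\qquad\text{for}\qquad |A|\le i+j\le n-|L(F)|. \tag{1}$$
All elements of $L(F)$ and of $F\setminus\{v\}$ are neighbours of $v$. So $|L(F)|+j-1\le\deg_\Gamma v$, and the lemma follows. ∎

**Lemma 2.** *For $r\ge r_0$, the complex $\Delta(r)$ contains an induced copy of $B_d$ whose vertex $[d-1]$ has degree at most $2^d-2$ in $\Delta(r)$.*

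*Proof in the barycentric case.* Take a chain $\rho$ of faces of $\operatorname{sd}^{r-2}\Delta$ with cardinalities $2,3,\dots,d$. It extends to a longer chain in exactly two ways, by adding a vertex of its smallest member. So $\rho$ is a $(d-2)$-face of $\operatorname{sd}^{r-1}\Delta$ that lies in exactly two larger faces.

Let $\tau$ be one of these, and number its vertices so that $\tau=[d]$ and $\rho=[d-1]$. The proper nonempty faces of $\tau$ induce $B_d$ in $\operatorname{sd}^r\Delta$. The neighbours of $\rho$ in $\operatorname{sd}^r\Delta$ are its $2^{d-1}-2$ proper nonempty faces and the two larger faces. Its degree is therefore $2^{d-1}\le 2^d-2$.

*Proof in the edgewise case.* Fix a $(d-1)$-face $\sigma$ of $\Delta$. Regard vectors supported in $\sigma$ as elements of $\mathbb Z^d$ by deleting the other coordinates. This does not affect the condition on partial sums.

For a proper nonempty subset $S\subset[d]$ with indicator function $\chi_S$, put
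$$\delta_S=\sum_{k\in S}(e_{k+1}-e_k),$$
where $e_1,\dots,e_d$ are the unit vectors and $e_{d+1}=e_1$. The entries of $\delta_S$ lie in $\{-1,0,1\}$, and its $k$-th partial sum is $\chi_S(d)-\chi_S(k)$. This has two consequences.

- **(E1)** As $S$ varies, the vector of partial sums of $\delta_S$ runs exactly once through the nonzero vectors of $\{0,1\}^d\cup\{0,-1\}^d$ with last entry $0$. So the $2^d-2$ vectors $\delta_S$ are distinct, and any two adjacent vertices supported in $\sigma$ differ by one of them.

- **(E2)** The partial sums of $\delta_S-\delta_T$ are the values of $\chi_T-\chi_S$, shifted so that the last is $0$. If $S$ and $T$ are nested, they all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Otherwise two of them differ by $2$. So for fixed $a$, vertices of the form $a+\delta_S$ form a face exactly when the sets $S$ form a chain.

Take $a=(r-d+1,1,\dots,1)$. Every $a+\delta_S$ is nonnegative with sum $r$, and so is a vertex. By (E2), these vertices induce a copy of $B_d$.

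The vertex $a+\delta_{[d-1]}=(r-d,1,\dots,1,2)$ has support exactly $\sigma$, since $r\ge d+1$. As $\sigma$ is a maximal face, all neighbours of this vertex are supported in $\sigma$. By (E1), there are at most $2^d-2$ of them. ∎

**Proof of (a).** In the copy of $B_d$ given by Lemma 2, take
$$A=\{S:\ [d-j-1]\subsetneq S\subsetneq[d]\},\qquad v=[d-1]\in A .$$
The set $A$ induces a copy of $B_{j+1}$, which is a $(j-1)$-sphere with $2^{j+1}-2$ vertices. Lemma 1 gives the stated interval.

At most $(2^{j+1}-j-2)+(2^d-1)$ integers of $[0,n_r]$ lie outside this interval. Since $p_r\le n_r$, the bound on the number of zeros follows.

Clearly $n_r\to\infty$. So for large $r$ the interval is nonempty, and
$$n_r-2^d+1\le p_r\le n_r. \tag{2}$$
Thus $p_r\to\infty$, and the limit is $1$. ∎

## 4. Row $d$ and the regularity

Let $\mathcal C$ be the finite set of subcomplexes of $\Delta$ generated by the supports of nonzero $(d-1)$-cycles. It is empty exactly when $\widetilde H_{d-1}(\Delta)=0$.

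Neither $\Delta$ nor $\Delta(r)$ has faces of dimension $d$, so in degree $d-1$ homology classes are just cycles. By invariance under subdivision, the $(d-1)$-cycles of $\Delta(r)$ are exactly the subdivided $(d-1)$-cycles of $\Delta$. Therefore
$$\widetilde H_{d-1}(\Delta(r)_W)\ne0\iff W\text{ contains all vertices of }\Sigma(r)\text{ for some }\Sigma\in\mathcal C. \tag{3}$$

**Proof of (b).** Apply Hochster's formula. Rows $j>d$ vanish for dimension reasons. Row $d-1$ is nonzero, because Lemma 2 provides an induced $(d-2)$-sphere. By (3), row $d$ is nonzero exactly when $\widetilde H_{d-1}(\Delta)\neq0$. ∎

**Proof of (c).** Put $s_r=\min_{\Sigma\in\mathcal C}f_0(\Sigma(r))$. By (3) and Hochster's formula,
$$\beta_{i,i+d}(\Delta(r))\ne0\iff s_r\le i+d\le n_r. \tag{4}$$
So row $d$ has exactly $n_r-s_r+1$ nonzero entries.

Let $u_k(r)$ be the number of vertices of $\Delta(r)$ in the relative interior of a given $k$-element face of $\Delta$. It depends only on $k$ and $r$. In the edgewise case, $u_k(r)=\binom{r-1}{k-1}$. In the barycentric case,
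$$(k!)^{r-1}\le u_k(r)\le k\,(k!)^r .$$
Indeed, each of the $(k!)^{r-1}$ pieces present after $r-1$ steps contributes its barycentre, and the final subdivision has $(k!)^r$ pieces with $k$ vertices each.

In both cases $u_k(r)/u_{k+1}(r)\to0$. So for every subcomplex $\Sigma\subseteq\Delta$,
$$f_0(\Sigma(r))=\sum_{k=1}^d f_{k-1}(\Sigma)\,u_k(r)=\bigl(f_{d-1}(\Sigma)+o(1)\bigr)\,u_d(r). \tag{5}$$
Since $\mathcal C$ is finite, $s_r/n_r\to\mu/f_{d-1}(\Delta)$. By (2), $p_r/n_r\to1$. Hence
$$\frac{n_r-s_r+1}{p_r}\longrightarrow1-\frac{\mu}{f_{d-1}(\Delta)} .$$
This rational number lies in $[0,1)$, because $1\le\mu\le f_{d-1}(\Delta)$. ∎

This completes the proof of the Theorem.

**Remark 1.** In [CJW], a cycle is called *minimal* if its complex $\Sigma\in\mathcal C$ has lexicographically least vector $(f_{d-1},\dots,f_0)$. Such a $\Sigma$ has $f_{d-1}(\Sigma)=\mu$, so (c) is their formula. By the first equality in (5), it also attains $s_r$ for large $r$.

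The arXiv version of [CJW] gives $p_r$ as the last index of row $d$. By (4) the last index is $n_r-d$, which equals $p_r$ only in the Cohen–Macaulay case. This does not affect the limit.

**Remark 2.** As shown in [CJW], every rational $p/q\in[0,1)$ occurs in (c) for some Cohen–Macaulay $\Delta$. Here is an explicit version of their construction. The $(d-2)$-fold suspension of a $3(q-p)$-gon is a shellable $(d-1)$-sphere with $3\cdot2^{d-2}(q-p)$ facets. Attach $3\cdot 2^{d-2}p$ further facets along one of its $(d-2)$-faces, each with its own new vertex. The result is shellable, and the new facets occur in no cycle. So the limit is $p/q$.

## 5. The finer intervals

For $0\le j\le d-1$, write $d=b_1+\dots+b_{d-j}$ with positive integers $b_t$ that differ by at most one, and set
$$m_j=\sum_{t=1}^{d-j}(2^{b_t}-2)-j .$$
For $j\le d/2$ this gives $m_j=j$. For $j\ge d/2$, write $2j-d=a(d-j)+c$ with $0\le c<d-j$. Then $c$ parts equal $a+3$ and the others equal $a+2$, so $m_j=2^{a+2}(c+d-j)-2d+j$. These are therefore the numbers of [CJW, Definition 3.1].

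**Proposition.** *Let $1\le j\le d-1$, and let $\Delta_{d-1}$ be the $(d-1)$-simplex. Then $\beta_{i,i+j}(\Gamma)\ne0$ in each of the following cases:*

1. *$\Gamma=\Delta(r)$ with $r\ge r_0$, and $m_j\le i\le n_r-2^d+1$;*
2. *$\Gamma=\operatorname{sd}\Delta_{d-1}$, and $m_j\le i\le 2^d-d-1-m_{d-1-j}$;*
3. *$\Gamma=\Delta_{d-1}^{\langle r\rangle}$ with $r\ge j+1$, and $m_j\le i\le f_0(\Gamma)-d$.*

*Proof.* We use the joins of spheres introduced in [CJW, §3.1]. Let $C=\{c_1<\dots<c_{d-j-1}\}\subseteq[d-1]$, and put $c_0=0$ and $c_{d-j}=d$. Call the numbers $b_t=c_t-c_{t-1}$ the *gaps* of $C$. Call $C$ *balanced* if its gaps differ by at most one. Write $C'=[d-1]\setminus C$, so that $|C'|=j$.

In $B_d$, consider the face $F_C=\{[c]:c\in C\}$ and the set
$$A_C=L(F_C)=\{S:\ [c_{t-1}]\subsetneq S\subsetneq[c_t]\text{ for some }t\}.$$
The set $A_C$ induces the join $B_{b_1}*\dots*B_{b_{d-j}}$, where $B_1=\{\emptyset\}$. This is a sphere of dimension $\sum_t(b_t-1)-1=j-1$, and $F_{C'}$ is one of its facets. If $C$ is balanced, then $|A_C|=m_j+j$.

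*Case 1.* Take $C$ balanced with weakly increasing gaps. Since $j\ge1$, the last gap is at least $2$, so $[d-1]\in A_C$. Apply Lemmas 1 and 2 with $A=A_C$.

*Case 2.* We first show that $C$ and $C'$ can be chosen both balanced. This claim is symmetric in the two sets, so in proving it we may assume $|C|\le|C'|$, that is, $d\ge2|C|+1$.

Take $C$ balanced with weakly increasing gaps. If two of its $|C|+1$ gaps were $1$, the gaps would sum to at most $2|C|<d$. So only the first gap can be $1$, and $C$ contains no two consecutive integers. All gaps of $C'$ are then $1$ or $2$, which proves the claim.

Now apply (1) in $B_d$, with $A=A_C$ and $F=F_{C'}$. Here $n=2^d-2$ and
$$|L(F)|=|A_{C'}|=m_{d-1-j}+d-1-j .$$
This gives the stated interval for $B_d$. By Hochster's formula it also holds for $\operatorname{sd}\Delta_{d-1}$, which contains $B_d$ as an induced subcomplex.

*Case 3.* Take $C$ balanced and put $J=\{c+1:c\in C'\}$. As $r-1\ge j$, there is a vector $y\in\mathbb Z_{\ge0}^d$ with sum $r-1$ and support $J$. Put $a=y+e_1$.

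Let $S\in A_C$, and suppose that the $k$-th entry of $\delta_S$ is $-1$. If $k\ge2$, then $k\in S$ and $k-1\notin S$. So $S$ is incomparable with $[k-1]$, which forces $k-1\in C'$ and $a_k\ge1$. If $k=1$, then $a_k\geq1$ as well. Thus every $a+\delta_S$ with $S\in A_C$ is a vertex of $\Gamma$.

By (E2), these vertices induce a $(j-1)$-sphere with $m_j+j$ vertices. Its facet corresponding to $F_{C'}$ is $F=\{y+e_k:k\in J\}$.

Let $y+x\in L(F)$, so that the entries of $x$ sum to $1$. For $k\notin J$ we have $x_k\ge0$, because $y_k=0$. For $k\in J$ we also have $x_k\ge0$, because by (E1) the entries of $x-e_k$ are at least $-1$. So $x$ is a unit vector $e_k$, necessarily with $k\notin J$. Hence $|L(F)|\le d-j$, and (1) gives the stated interval. ∎

**Comparison with [CJW].** Case 2 is the nonvanishing statement of their Theorem 3.2. Case 3 is that of their Theorem 4.9, with the hypothesis $r\ge d$ relaxed to $r\ge j+1$.

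Case 1 contains their Theorems 3.14 and 4.10. The intervals there also start at $m_j$. They end no later than
$$n_r-N(d)+2^d-d-1\qquad\text{and}\qquad n_r-d-\binom{3d-1}{d-1}+\binom{2d-1}{d-1}$$
respectively, where $N(d)$ is the number of interior vertices of $\operatorname{sd}^3\Delta_{d-1}$. Both numbers are at most $n_r-2^d+1$. For the first, $N(d)\ge(d!)^2\ge2^{d+1}-d-2$. For the second, Vandermonde's identity gives $\binom{3d-1}{d-1}\ge\binom{2d-1}{d-1}+2^d-2$.
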